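# Harder–Narasimhan filtrations of persistence modules by random sampling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fersztand proved that finitely presented multiparameter persistence modules have Harder–Narasimhan (HN) filtrations for two classes of stability conditions. He also proved that the resulting filtered rank invariants are stable for the interleaving distance. We give a short, self-contained proof of both theorems. The hard step is to show that a module which is semistable on a finite grid remains semistable on the whole parameter space. We prove this by reading a submodule at one random point of each grid cell and taking an expectation. Stability then follows because each filtered rank invariant is the ordinary rank invariant of a functorial submodule.

## 1. Previous results and what is new

HN filtrations originate in [HN]. Their existence, uniqueness and functoriality are classical for finite-dimensional quiver representations [R, HP]. They were applied to persistence modules over finite posets in [FJNT], which introduced the skyscraper invariant. The stability of the ordinary rank invariant for Patel's erosion distance [P] is due to Puuska [Pu] and Kim–Mémoli [KM].

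Fersztand [F] proved two main theorems for infinite posets:

- HN filtrations exist, are unique and can be computed over a finite poset (Theorem A of [F], stated in full as Theorem 2.9).
- The HN filtered rank invariants are stable (Theorem B of [F], stated in full as Theorem 3.7).

The subject is also treated in his thesis [F2], and the recent paper [FJ] quotes [F] for both results. I know of no proof other than Fersztand's. The comparison below is with the text of [F].

The main difficulty in [F] is Proposition 2.8, proved in its §2.3. That proof is an induction on the number of extra grid hyperplanes needed to describe a submodule. It slides one hyperplane and shows that the slope is a fractional linear function of its position, with a possible jump at an endpoint. It then has to handle colliding hyperplanes, a submodule that vanishes in the limit, and a hyperplane that escapes to infinity. This uses Kan extensions along families of possibly degenerate grids. For stability, [F] imports functoriality from [HP], transfers it through the discretisation, and adapts the rank-invariant argument to two shifted filtrations.

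**What is new.**

1. One averaging inequality (Proposition 3) replaces all of §2.3 of [F]. It needs no induction, deformation, limit or degenerate grid.
2. The filtered rank invariant is identified with the rank invariant of a submodule $F^\theta V\subseteq V$, and interleavings restrict to these submodules. This proves stability in a few lines. It also gives the stronger inequality $d_I(F^\theta V,F^\theta W)\le d_I(V,W)$, which is not in [F].

**What is borrowed.** The reduction to a finite poset and the easy point-type case of Proposition 3 are from [F]. Lemma 1 is standard (see [CJT]), and so is Lemma 2 (see [R, HP]). The averaging is in the spirit of randomised rounding in combinatorial optimisation. All of these steps are proved below, and no cited result is used in the proofs.

## 2. Statements

Fix a field $k$ and an upper semilattice $Q$, that is, a poset in which any two elements have a join.

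A *$Q$-module* $V$ is a functor from $Q$ to finite-dimensional $k$-vector spaces. We write $V_{x\le y}$ for its structure maps and $\dim V$ for the function $q\mapsto\dim V_q$. The *free module of degree $q$* is $k$ on $\{x\ge q\}$, with identity maps, and is $0$ elsewhere. A module is *finitely presented* (f.p.) if it is the cokernel of a map between finite sums of such modules.

A *stability condition* $Z=\beta+\sqrt{-1}\,\alpha$ consists of two real functions $\alpha,\beta$ on f.p. modules. Both are additive on short exact sequences, and $\beta(V)>0$ for $V\ne0$. The *slope* of $V\neq 0$ is $\mu(V)=\alpha(V)/\beta(V)$. A nonzero f.p. module $V$ is *semistable* if $\mu(W)\le\mu(V)$ for every nonzero f.p. submodule $W$.

An *HN filtration* is a chain $0=V^0\subsetneq\dots\subsetneq V^\ell=V$ of f.p. submodules whose successive quotients are semistable with strictly decreasing slopes. For $\theta\in\mathbb R$, put $V^{\ge\theta}=V^j$, where $j$ is the number of these quotients with slope at least $\theta$.

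Let $P\subseteq Q$ be finite and closed under joins. Let $\lfloor q\rfloor$ be the largest element of $P$ that is $\le q$, when there is one. The *cell* of $p\in P$ is $C_p=\{q:\lfloor q\rfloor=p\}$. The *extension* of a $P$-module $U$ is the $Q$-module
$$\widehat U_q=U_{\lfloor q\rfloor},\qquad \widehat U_q=0\ \text{ if $q$ lies in no cell},$$
with the structure maps of $U$. Extension is exact, and $\widehat U$ is f.p. by Lemma 1. So $Z(U):=Z(\widehat U)$ is a stability condition on $P$-modules.

### The two classes of stability conditions

**Point type.** Here $\beta$ is arbitrary, and $\alpha(V)=\sum_q\lambda_q\dim V_q$ is a finite sum with $\lambda_q\ge0$. A finite join-closed set $P$ is *adapted* to $Z$ if it contains the points $q$ of this sum. This is the class $\mathcal Z^{\rm eval}(Q)$ of [F], and it includes the skyscraper conditions.

**Step type.** Here $Q=Q_1\times\dots\times Q_n$ is a product of intervals of $\mathbb R$ with Lebesgue measure, or of intervals of $\mathbb Z$ with counting measure.

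A *grid* is a product $P=P_1\times\dots\times P_n$ of finite nonempty sets $P_i\subseteq Q_i$. Cutting $Q_i$ immediately to the left of each point of $P_i$ divides it into intervals, which we call *pieces*. Thus $C_p$ is the product of the pieces that begin at $p_1,\dots,p_n$.

Suppose that
$$\alpha(V)=\int_Q a\,\dim V+\sum_c\lambda_c\operatorname{avg}_c(\dim V),\qquad \beta(V)=\int_Q b\,\dim V. \tag{1}$$
Here $a,b$ are integrable, $b>0$, the sum is finite, and $\lambda_c\ge0$. The symbol $\operatorname{avg}_c$ denotes the mean for the uniform probability measure on a bounded box $c$, which may have any dimension. The function $a$ may take both signs.

Call a piece $I$ of $Q_i$ *flat* if it is bounded and $a(q),b(q)$ do not change when $q_i$ alone varies within $I$. The grid $P$ is *adapted* to $Z$ if $Z$ has an expression (1) such that:

- **(S1)** $a(q)=0$ whenever some $q_i$ lies in a piece that is not flat;
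- **(S2)** each box $c$ is a product $c_1\times\dots\times c_n$, where $c_i$ is a flat piece or a single point of $P_i$.

We say that $Z$ is of *step type* if some grid is adapted to it.

This class contains the class $\mathcal Z(Q)$ of [F, Definitions 2.4 and 2.5]. There, $a$ and $b$ are step functions on a locally finite grid that continues $P$ outwards, so the pieces between consecutive points of $P_i$ are flat. The function $a$ is supported on the products of these pieces, and the boxes $c$ are their faces. Our definition also allows a bounded end piece of $Q_i$ to be flat.

> **Theorem A.** Let $Z$ be of point type or step type. Then every f.p. $Q$-module has a unique HN filtration. More precisely, every f.p. module is isomorphic to $\widehat U$ for a module $U$ over some adapted $P$. For every adapted $P$ and every $P$-module $U$, the HN filtration of $\widehat U$ is the extension of that of $U$.

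### Stability

Now let $Q=\mathbb R^n$ or $\mathbb Z^n$, and put $V[x]_q=V_{x+q}$. For $x\le y$, the *rank invariant* and the *HN filtered rank invariant* are
$$\rho_V(x,y)=\operatorname{rank}V_{x\le y},\qquad s^\theta_V(x,y)=\operatorname{rank}\,\bigl(V[x]^{\ge\theta}\bigr)_{0\le y-x}.$$
Both are $+\infty$ when $x\not\le y$.

For $\varepsilon\ge0$, an integer if $Q=\mathbb Z^n$, we also write $\varepsilon$ for $(\varepsilon,\dots,\varepsilon)$. An *$\varepsilon$-interleaving* [L] is a pair of maps $\varphi:V\to W[\varepsilon]$ and $\psi:W\to V[\varepsilon]$ such that
$$\psi_{x+\varepsilon}\varphi_x=V_{x\le x+2\varepsilon},\qquad \varphi_{x+\varepsilon}\psi_x=W_{x\le x+2\varepsilon}\qquad\text{for all }x.$$
The *interleaving distance* $d_I(V,W)$ is the infimum of such $\varepsilon$. The *erosion distance* $d_E(r,s)$ is the infimum of the $\varepsilon$ such that
$$r(x-\varepsilon,y+\varepsilon)\le s(x,y),\qquad s(x-\varepsilon,y+\varepsilon)\le r(x,y)\qquad\text{for all }x,y.$$

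> **Theorem B.** Let $Z$ be of point type or step type on $\mathbb R^n$ or $\mathbb Z^n$, and let $\theta\in\mathbb R$. Every f.p. module $V$ has a submodule $F^\theta V$, not necessarily f.p., with $s^\theta_V=\rho_{F^\theta V}$. For all f.p. modules $V$ and $W$,
> $$d_E(s_V^\theta,s_W^\theta)\le d_I(F^\theta V,F^\theta W)\le d_I(V,W).$$

In particular, $\sup_\theta d_E(s^\theta_V,s^\theta_W)\le d_I(V,W)$. Also $s_V^\theta$, like every rank invariant, is a functor $Q^{\rm op}\times Q\to(\mathbb N\cup\{\infty\})^{\rm op}$. These are the two assertions of [F, Theorem 3.7].

## 3. Two standard lemmas

**Lemma 1.** *Let $P\subseteq Q$ be finite and join-closed.*

*(a) Every extension $\widehat U$ is f.p.*

*(b) If $V$ has a finite presentation with all degrees in $P$, then $V\cong\widehat{V|_P}$.*

*(c) Kernels, images and cokernels of maps between f.p. $Q$-modules are f.p.*

*Proof.* For $p\in P$, we have $p\le q$ exactly when $\lfloor q\rfloor$ exists and $p\le\lfloor q\rfloor$. So extension takes the free $P$-module of degree $p$ to the free $Q$-module of degree $p$. Every $P$-module is f.p. because $P$ is finite, and (a) follows by exactness.

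The maps $V_{\lfloor q\rfloor\le q}$ define a morphism $\widehat{V|_P}\to V$, natural in $V$. It is an isomorphism for free modules with degrees in $P$. By exactness it is an isomorphism for cokernels of maps between their finite sums. This gives (b).

Every finite subset of $Q$ lies in a finite join-closed set. By (b) and naturality, any map of f.p. modules is therefore the extension of a map over such a set. Now (c) follows from exactness and (a). ∎

**Lemma 2.** *Let $Z$ be any stability condition.*

*(a) If $Q$ is finite, every module has an HN filtration.*

*(b) For any $Q$, if $V$ and $W$ have HN filtrations, then every map $V\to W$ sends $V^{\ge\theta}$ into $W^{\ge\theta}$. In particular, HN filtrations are unique.*

*Proof.* (a) By additivity along a composition series, $Z(U)$ depends only on $\dim U$. So the nonzero submodules of a module $U\ne0$ have finitely many slopes. Choose a submodule $U^1$ of the largest slope, and maximal with this property. It is semistable. Every nonzero submodule of $U/U^1$ has slope less than $\mu(U^1)$, since otherwise its preimage would contradict the choice of $U^1$. Continue with $U/U^1$, by induction on total dimension.

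(b) If a map $S\to T$ of semistable modules has image $J\neq0$, then $\mu(S)\le\mu(J)\le\mu(T)$. The first inequality holds because the kernel is zero or has slope at most $\mu(S)$. So $\operatorname{Hom}(S,T)=0$ when $\mu(S)>\mu(T)$.

Now $V^{\ge\theta}$ is an iterated extension of semistable modules of slope $\ge\theta$. Likewise $W/W^{\ge\theta}$ is an iterated extension of semistable modules of slope $<\theta$. Hence $\operatorname{Hom}(V^{\ge\theta},W/W^{\ge\theta})=0$, which is the claim. For uniqueness, apply this to the identity of a module with two HN filtrations, in both directions and for all $\theta$. ∎

## 4. Sampling, and the proof of Theorem A

**Proposition 3.** *If $P$ is adapted to $Z$ and $U$ is a semistable $P$-module, then $\widehat U$ is semistable.*

*Proof.* Put $\theta=\mu(U)$ and $\Phi=\alpha-\theta\beta$. Let $W\subseteq\widehat U$ be a f.p. submodule, and put $h=\dim W$. We must show that $\Phi(W)\le0$. Inside a cell the structure maps of $\widehat U$ are identities, so $h$ is nondecreasing on each cell. Outside the cells, $h=0$.

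A *sample* is an order-preserving map $\sigma:P\to Q$ with $\sigma(p)\in C_p$ for all $p$. The subspaces $W_{\sigma(p)}\subseteq U_p$ form a submodule of $U$, because $U_{p\le p'}=\widehat U_{\sigma(p)\le\sigma(p')}$. Let $W^\sigma\subseteq\widehat U$ be its extension. It has dimension $h(\sigma(p))$ on $C_p$, and $\Phi(W^\sigma)\le0$ because $U$ is semistable. So it suffices to find a random sample with
$$\Phi(W)\le\mathbb E\,\Phi(W^\sigma). \tag{2}$$

**Point type.** Take $\sigma(p)=p$. Then $\alpha(W^\sigma)=\alpha(W)$. Also $W^\sigma\subseteq W$, so $\beta(W^\sigma)\le\beta(W)$. Since $\theta\ge0$, inequality (2) follows.

**Step type.** By Lemma 1(b), $W$ is extended from some grid $P'\supseteq P$. For each $i$ and each $r\in P_i$, let $I$ be the piece of $Q_i$ that begins at $r$. (Pieces and cells always refer to $P$.) Choose, independently,
$$\sigma_i(r)=\begin{cases}\text{a uniformly random point of }I&\text{if $I$ is flat},\\ r&\text{if $I$ is not flat and }\theta\ge0,\\ \max(P_i'\cap I)&\text{if $I$ is not flat and }\theta<0.\end{cases}$$
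Each $\sigma_i$ is increasing, so $\sigma=\sigma_1\times\dots\times\sigma_n$ is a sample.

Regard $h$ on a cell as a function of $q_i\in I$ alone. It is nondecreasing, and it is constant from $\max(P'_i\cap I)$ onwards. So the second choice minimises it and the third maximises it. In both cases:

$(*)$ *If $I$ is not flat, replacing $q_i\in I$ by $\sigma_i(r)$ does not increase $\theta h(q)$.*

Put $w=a-\theta b$. Let $\bar h=\mathbb E\dim W^\sigma$, which equals the constant $\bar h_p=\mathbb E\,h(\sigma(p))$ on $C_p$ and is zero outside the cells. By (1) and linearity of expectation,
$$\Phi(W)=\int_Q wh+\sum_c\lambda_c\operatorname{avg}_c h,\qquad \mathbb E\,\Phi(W^\sigma)=\int_Q w\bar h+\sum_c\lambda_c\operatorname{avg}_c\bar h .$$
We compare these expressions term by term.

*The integral over a cell $C_p$.* Write its points as $(u,v)$, where $u$ lists the coordinates in flat pieces and $v$ lists the others. Then $\sigma(p)=(\mathbf u,v^*)$, with $\mathbf u$ uniform and $v^*$ deterministic. By flatness, $w=w(v)$ depends only on $v$ in this cell. Moreover,
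$$w(v)\,h(u,v)\le w(v)\,h(u,v^*).$$
This is an equality if there are no $v$-coordinates. Otherwise $w=-\theta b$ on the cell by (S1), and the inequality follows from $(*)$ and $b>0$. By Fubini's theorem,
$$\int_{C_p}wh\ \le\ \iint w(v)\,h(u,v^*)\,du\,dv\ =\ \bar h_p\int_{C_p}w\ =\ \int_{C_p}w\bar h .$$

*The average over a box $c$.* By (S2), either $c$ meets no cell, and both averages are $0$, or $c$ lies in one cell $C_p$. In the second case, lower the $i$-th coordinate of $\sigma(p)$ to $p_i$ for every $i$ with $c_i=\{p_i\}$. The resulting point $z$ is uniform on $c$, and $z\le\sigma(p)$ within $C_p$. Hence
$$\operatorname{avg}_c h=\mathbb E\,h(z)\le\mathbb E\,h(\sigma(p))=\operatorname{avg}_c\bar h .$$

Since every $\lambda_c\ge0$, summing gives (2). ∎

**Proof of Theorem A.** Every finite subset of $Q$ lies in an adapted $P$. For point type, add the points occurring in $\alpha$ and close under joins. For step type, any grid containing an adapted grid is adapted. Indeed, the parts of a flat piece are flat, which preserves (S1). Each $\operatorname{avg}_c$ is a convex combination of the averages over the parts of $c$, which preserves (S2). So by Lemma 1(b), every f.p. module is the extension of a module over an adapted $P$.

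Now let $P$ be adapted and let $U$ be a $P$-module. By Lemma 2(a), $U$ has an HN filtration. Extension is exact and preserves slopes, and it preserves semistability by Proposition 3. So the extended filtration is an HN filtration of $\widehat U$. It is unique by Lemma 2(b). ∎

## 5. Proof of Theorem B

Shifts of f.p. modules are f.p., so by Theorem A we may define
$$(F^\theta V)_x=\bigl(V[x]^{\ge\theta}\bigr)_0\ \subseteq\ V_x .$$
Any map $\varphi:V\to W[z]$ shifts to a map $V[x]\to W[x+z]$ whose component at $0$ is $\varphi_x$. So Lemma 2(b) gives
$$\varphi_x\bigl((F^\theta V)_x\bigr)\subseteq(F^\theta W)_{x+z}. \tag{3}$$

First apply (3) to the map $V\to V[z]$ formed by the structure maps, for $z\ge0$. This shows that $F^\theta V$ is a submodule of $V$. For $x\le y$, the number $s_V^\theta(x,y)$ is by definition the dimension of $V_{x\le y}\bigl((F^\theta V)_x\bigr)$. Thus $s^\theta_V=\rho_{F^\theta V}$.

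Next apply (3) to the two maps of an $\varepsilon$-interleaving of $V$ and $W$. They restrict to an $\varepsilon$-interleaving of $F^\theta V$ and $F^\theta W$. Thus $d_I(F^\theta V,F^\theta W)\le d_I(V,W)$.

It remains to recall why rank invariants are stable [Pu, KM]. If $(\varphi,\psi)$ is an $\varepsilon$-interleaving of any modules $M$ and $N$, and $x\le y$, then
$$M_{x-\varepsilon\le y+\varepsilon}=\psi_y\circ N_{x\le y}\circ\varphi_{x-\varepsilon}.$$
So $\rho_M(x-\varepsilon,y+\varepsilon)\le\rho_N(x,y)$. This also holds for $x\not\le y$, where the right side is infinite. By symmetry, $d_E(\rho_M,\rho_N)\le d_I(M,N)$. Take $M=F^\theta V$ and $N=F^\theta W$. ∎

## 6. A remark on the hypothesis

This remark is not needed for the proofs. The introduction of [F] describes a step function informally as one that is constant on the parts of a locally finite partition into boxes. Its formal Definition 2.4, which Theorem A above covers, requires the partition to come from a grid. The distinction matters, because existence fails for arbitrary locally finite partitions.

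Take $Q=\mathbb R^2$, let $a$ be the indicator function of $[0,1)^2$, and use no terms $\operatorname{avg}_c$. On the strip $S=[0,1)\times[0,\infty)$, put $b=1$ for $y<1$. For integers $j\ge1$ and $j\le y<j+1$, put
$$b(x,y)=\begin{cases}2^{1-j}&\text{if }x<1-2^{-j},\\ 2^{-j}&\text{otherwise.}\end{cases}$$
Outside $S$, let $b$ be positive, integrable and constant on unit lattice squares. Then $B(x)=\int_0^\infty b(x,y)\,dy$ exceeds $2$ on $[0,1)$ and tends to $2$ as $x\to1$.

Let $V$ be the f.p. module equal to $k$ on $S$, with identity maps, and zero elsewhere. For a nonzero f.p. submodule $W$, let $m(x)$ be the length of $\{y\in[0,1):W_{(x,y)}\ne0\}$. The support of $W$ is upward closed in $S$, so $\alpha(W)=\int_0^1 m$ and $\beta(W)\ge\int_0^1 mB$. Hence $\mu(W)<1/2$.

The submodule generated at $(t,0)$ has slope $(1-t)/\int_t^1B$, which tends to $1/2$ as $t\to1$. So no submodule has the largest slope. In an HN filtration, however, $V^1$ has the largest slope, as one sees by filtering $W$ by the submodules $W\cap V^j$. Therefore $V$ has no HN filtration.

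## References

- **[CJT]** W. Chachólski, A. Jin, F. Tombari, *Realisations of posets and tameness*, arXiv preprint (2021).
- **[F]** M. Fersztand, *Harder–Narasimhan filtrations of persistence modules: metric stability*, arXiv:2406.05069 (2024).
- **[F2]** M. Fersztand, *Harder–Narasimhan filtrations of persistence modules*, DPhil thesis, University of Oxford (2025).
- **[FJ]** M. Fersztand, J. Jendrysiak, *Computing the Skyscraper Invariant*, SoCG 2026, LIPIcs 367, article 47; arXiv:2603.23560.
- **[FJNT]** M. Fersztand, E. Jacquard, V. Nanda, U. Tillmann, *Harder–Narasimhan filtrations of persistence modules*, arXiv:2303.16075 (2023).
- **[HN]** G. Harder, M. S. Narasimhan, *On the cohomology groups of moduli spaces of vector bundles on curves*, Math. Ann. 212 (1975).
- **[HP]** L. Hille, J. A. de la Peña, *Stable representations of quivers*, J. Pure Appl. Algebra 172 (2002).
- **[KM]** W. Kim, F. Mémoli, *Spatiotemporal persistent homology for dynamic metric spaces*, Discrete Comput. Geom. 66 (2021).
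- **[L]** M. Lesnick, *The theory of the interleaving distance on multidimensional persistence modules*, Found. Comput. Math. 15 (2015).
- **[P]** A. Patel, *Generalized persistence diagrams*, J. Appl. Comput. Topol. 1 (2018).
- **[Pu]** V. Puuska, *Erosion distance for generalized persistence modules*, Homology Homotopy Appl. 22 (2020).
- **[R]** A. Rudakov, *Stability for an abelian category*, J. Algebra 197 (1997).
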